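# Ballistic fronts in open polygonal billiards: exact speeds and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The displacement distribution in a zigzag billiard channel has sharp peaks, called ballistic fronts, that travel at constant speed. We determine their speeds and asymptotic weights whenever the cell unfolds to a lattice surface, which includes every right-angled cell of rational width. The probability of a displacement larger than $vt$ is of exact order $(\log t)^k/t$, where the integer $k$ increases at a discrete sequence of threshold speeds. We compute all thresholds for the two cells studied by Orchard, Frascoli, Rondoni and Mejía-Monasterio. In both, the front that they call sub-leading is the fastest one with weight larger than $O(1/t)$. Its weight is $(\log t)^2/(32\pi t)$ with finite horizon and $(\log t)^2/(24\pi t)$ with infinite horizon. For every real width, an exact return map shows that a front of weight at least $c(\log t)^2/t$ travels at the speed they proposed.

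## 1. Introduction

Polygonal channels are among the simplest deterministic models of transport in narrow pores. Their Lyapunov exponents vanish, and nearby trajectories are separated only by corners. With parallel walls, simulations show superdiffusion, which Sanders and Larralde related to propagating periodic orbits [3]. The distribution of the displacement $\Delta x(t)$ also develops ballistic fronts, which are peaks at fixed values of $\Delta x/t$ [2].

Orchard, Frascoli, Rondoni and Mejía-Monasterio [1] derived the scattering map of the right-angled cell for the widths $d=1/2$ and $d=1$. By averaging over horizontal rays they obtained a speed $\bar\nu(d)$ that agrees closely with the measured speed of the so-called sub-leading front. They examined the trajectories in this front numerically and left their hierarchy for further study. The later work [4] treats return times and transmission, also numerically. These works do not prove that a front exists at $\bar\nu$, and do not determine its weight.

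For translation surfaces, diffusion rates are known in typical directions [5] and in some exceptional ones [6]. The closest earlier work is McMullen's [7]. By iterating Dehn twists, he showed that the limit distributions of long periodic orbits on a lattice surface form a countable set that can have infinitely many levels of accumulation. The iterated averages of Sec. 4.1 are a version of his construction. Our contribution is the probability with which each level is seen when the direction is random.

Here we obtain the asymptotics of the ballistic tail for every cell that unfolds to a lattice surface (Theorem 1). We prove that the front at $\bar\nu(d)$ exists for every real width (Theorem 2). For the two cells of [1] we find the whole hierarchy (Theorem 3): for each $j\ge1$ and all but countably many $v$,

$$
\mathbb P(|\Delta x(t)|>vt)\sim C(v)\,\frac{(\log t)^{2j}}{t}
\qquad\text{if}\quad \left(\tfrac23\right)^{j}\bar\nu<v<\left(\tfrac23\right)^{j-1}\bar\nu .
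$$

Sec. 2 defines the model and Sec. 3 derives the return map. Sec. 4 treats the speeds and weights of the fronts, Sec. 5 solves the two cells of [1], and Sec. 6 concludes.

## 2. Open polygonal billiards

The lower wall of the channel is $y=\cot(\alpha/2)\,\mathrm{dist}(x,\mathbb Z)$, with opening angle $\alpha\in(0,\pi)$. The upper wall is its vertical translate by $d$. A particle of unit speed starts uniformly in one cell, with a uniform direction.

Let $\alpha/\pi$ be rational, and let $G$ be the finite group generated by the linear reflections in the walls. Identifying the two openings and unfolding [8] gives a compact connected translation surface $X$, made of $|G|$ copies of the cell. We write $\langle\cdot\rangle$ for the mean over $X$.

The physical differential $dx$ defines a bounded, piecewise constant, closed form $\omega$ on $X$. The displacement $\Delta x(t)$ is the integral of $\omega$ along a segment of length $t$ with uniform starting point and direction. Since $\sum_{g\in G}g=0$, we have $\langle\omega(\xi)\rangle=0$ for every vector $\xi$.

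The surface $X$ is a *lattice surface* if the derivatives of its affine automorphisms contain a lattice of $SL(2,\mathbb R)$. We use three results of Veech [9] about such surfaces.

* **(V1)** Every direction is either periodic, meaning that $X$ splits into finitely many cylinders of closed orbits, or is uniquely ergodic and has no saddle connection.
* **(V2)** In coordinates where a periodic direction is horizontal, there is an affine *twist* with derivative $(z_1,z_2)\mapsto(z_1+Mz_2,z_2)$, $M>0$, that preserves each closed horizontal orbit.
* **(V3)** There are finitely many periodic directions up to affine automorphisms.

A cover of a torus branched over one point is a lattice surface [10]. This applies to $\alpha=\pi/2$ with $d\in\mathbb Q$, and to $\alpha=\pi/3,\,2\pi/3$ with $d\in\sqrt3\,\mathbb Q$. In these cases the vertices of the cell lie in a $G$-invariant planar lattice.

## 3. A return map for a cell of arbitrary width

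Let $\alpha=\pi/2$, let $d>0$ be real, and put

$$
N=\left\lceil \tfrac1{2d}\right\rceil-1,\quad h_1=\tfrac12-Nd,\quad h_0=d-h_1,\quad \ell_0=1+2Nd,\quad \ell_1=\ell_0+2d .
$$

A horizontal ray entering at $(0,h)$ makes one upward flight of length $d$ at each abscissa $h+jd<1/2$, $j\ge0$. It descends the second half of the cell symmetrically. There are $N+1$ upward flights if $h<h_1$, and $N$ if $h>h_1$. The right-moving rays therefore form two cylinders $C_0^+,C_1^+$, of circumferences $\ell_0,\ell_1$ and heights $h_0,h_1$. We use as flat coordinates $h$ and the arclength $s$ from the opening $x=0$.

The half-turn $(x,y)\mapsto(\frac12-x,\frac12+d-y)$ preserves the channel. It induces a translation $\tau$ of $X$ that reverses $\omega$. We set $C_i^-=\tau C_i^+$, with the transported coordinates. The four cylinders have total area $4d$, so they fill $X$. They are glued as follows.

1. The arc $|s|<\ell_0/2$ of the top of $C_1^\pm$ is glued to the bottom of $C_0^\pm$, with $s$ unchanged.
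2. The top of $C_0^\pm$, $0<s<\ell_0$, is glued to the bottom of $C_1^\pm$ by $s\mapsto s+d$.
3. The *reversing arc* $|s-\ell_1/2|<d$ of the top of $C_1^\pm$ is glued to the bottom of $C_1^\mp$ by $s\mapsto s-\ell_1/2$.

Indeed, the ray $h=h_1$ meets the vertex $(\frac12,\frac12)$ at $s=\ell_0/2$. On the side of $C_1^+$ it then runs up the line $x=\frac12$ and back. A ray just beyond that line hits the descending roof and turns left. This gives rules 1 and 3. The ray $h=0$ runs from $(0,0)$ to $(0,d)$ and then joins the ray $h=d$, which gives rule 2. If $h_0=0$, rules 1 and 2 are composed.

Take as a section the bottoms of $C_1^\epsilon$, $\epsilon=\pm$, with position $z\in(-d,\ell_1-d)$. Let $n\in\frac12\mathbb Z$ be the abscissa of the line $s=0$ in the channel. For a direction $\theta\in(0,\pi)$, put $\kappa=\cot\theta$ and define $p$ and the integers $j,j'$ by

$$
z+\kappa h_1=j\ell_1+p,\qquad -\tfrac{\ell_0}2<p<\ell_1-\tfrac{\ell_0}2,\qquad j'=\left\lfloor\frac{p+\kappa h_0}{\ell_0}\right\rfloor .
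$$

The gluing rules give the exact return map

$$
(z,\epsilon,n)\mapsto
\begin{cases}
\big(d+p+\kappa h_0-j'\ell_0,\ \epsilon,\ n+\epsilon(j+j')\big), & p<\ell_0/2,\\[2pt]
\big(p-\ell_1/2,\ -\epsilon,\ n+\epsilon(j+\tfrac12)\big), & p>\ell_0/2.
\end{cases}
\tag{1}
$$

The flight times are $d/\sin\theta$ and $h_1/\sin\theta$, respectively. A non-reversing step advances by $\kappa d\,\bar\nu+O(1)$ cells, where

$$
\bar\nu=\frac1d\left(\frac{h_0}{\ell_0}+\frac{h_1}{\ell_1}\right)=\frac{2d(2N+1)}{\ell_0\ell_1}.
\tag{2}
$$

This is the speed proposed in [1].

## 4. Particle transport and ballistic fronts

In Secs. 4.1–4.3, $X$ is a lattice surface.

### 4.1. Speeds of the fronts

For a periodic direction $\xi$, let $\Pi_\xi$ denote averaging along closed orbits. It is an orthogonal projection in $L^2(X)$. Since $\omega$ is closed, $\Pi_\xi\omega(\xi)$ is constant on each cylinder.

If $u$ is constant on horizontal cylinders, then $u\,dz_2$ is closed. Hence $\Pi_{\xi'}u$ is again constant on cylinders, for every other periodic direction $\xi'$.

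A *chain of order $k$* is a sequence of periodic directions $\xi_0,\dots,\xi_k$, with $|\xi_0|=1$ and no two consecutive directions parallel. The *front velocities of order $k$* are the values taken on cylinders by the functions

$$
\Pi_{\xi_k}\cdots\Pi_{\xi_1}\Pi_{\xi_0}\,\omega(\xi_0).
\tag{3}
$$

They form a countable set. Let $v_k$ be the supremum of their absolute values. Averaging does not increase the supremum, so $v_{k+1}\le v_k$.

**Lemma 1.** *There is $\lambda<1$ such that $v_k=O(\lambda^k)$. If $v_1>0$, then $v_k\ge c^{k+1}$ for some $c>0$.*

*Proof.* Let $u$ have mean zero and be constant on horizontal cylinders. Let $\varphi$ move points in a direction $\xi'$ through a vertical distance equal to the smallest cylinder height. Then $\|u\circ\varphi-u\|_2^2$ is a fixed positive multiple of

$$\sum_\sigma|\sigma|\,\big(u_{\rm above}(\sigma)-u_{\rm below}(\sigma)\big)^2,$$

where $\sigma$ runs over the horizontal saddle connections. This sum does not depend on $\xi'$. It is positive definite in $u$ because $X$ is connected.

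Since $\Pi_{\xi'}u$ is $\varphi$-invariant, $\|u\circ\varphi-u\|_2\le2\|u-\Pi_{\xi'}u\|_2$. Hence $\|\Pi_{\xi'}u\|_2\le\lambda\|u\|_2$ with $\lambda<1$. By (V3), this bound and the bound $\|u\|_\infty\le C\|u\|_2$ are uniform over periodic directions. This proves the first claim.

For the second, choose $u=\Pi_{\xi_0}\omega(\xi_0)$ and $\xi_1$ with $\Pi_{\xi_1}u\ne0$. Jensen's inequality for the nonnegative operator $\Pi_{\xi_0}\Pi_{\xi_1}\Pi_{\xi_0}$ gives

$$\|(\Pi_{\xi_0}\Pi_{\xi_1})^ju\|_2\ge\|u\|_2\,\big(\|\Pi_{\xi_1}u\|_2/\|u\|_2\big)^{2j}.\qquad\square$$

For $\alpha=\pi/2$ and rational $d$, take $\xi_0$ horizontal and $\xi_1=(\ell_1/(2h_1),1)$. By (1), some orbits in direction $\xi_1$ never reverse. They cross $C_0^+$ and $C_1^+$ alternately, so (3) equals $\bar\nu$ on them. Thus $v_1\ge\bar\nu$, and all $v_k$ are positive.

### 4.2. Trajectories close to a given direction

The form $\omega$ will change during an induction, so we consider a wider class of problems. An *ensemble* consists of:

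* a bounded, piecewise constant, closed form $\omega$ with $\langle\omega(\xi)\rangle=0$ for all $\xi$;
* a smooth curve of vectors $\xi(\eta)$ with $|\xi\wedge d\xi/d\eta|=1$.

Let $A_t(\eta,p)$ be $1/t$ times the integral of $\omega$ along the segment from $p$ with vector $t\xi(\eta)$. We require its law, for uniform $p$, to be periodic in $\eta$ with a period $M$ independent of $t$. Let $\mu_t$ be its law when $\eta$ is also uniform over a period. Chains and thresholds $v_k$ are defined as before, with $\xi_0$ on the curve. The billiard is the ensemble with $\xi(\eta)=(\cos\eta,\sin\eta)$ and $M=2\pi$.

Each periodic $\xi$ on the curve has a *derived ensemble*, whose quantities carry a superscript $\xi$. Choose area-preserving linear coordinates in which $\xi=(1,0)$, and put $u=\Pi_\xi\omega(\xi)$. The derived ensemble has the form $u\,dz_2$, the curve $(\kappa,1)$, and the period $M^\xi$ given by (V2).

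Thus $A_s^\xi(\kappa,p)$ is the average of $u$ along the segment with vector $s(\kappa,1)$. The chains of the derived ensemble are the continuations of $\xi$, so

$$
v_k^\xi\le v_{k+1}.
\tag{4}
$$

In each horizontal cylinder, $\omega-u\,dz_1$ has zero period and therefore a bounded primitive. A segment with vector $(Z_1,Z_2)$ is cut by the cylinders into $O(1+|Z_2|)$ pieces. Hence

$$
\int\omega=Z_1\times(\text{average of }u\text{ along the segment})+O(1+|Z_2|).
\tag{5}
$$

**Lemma 2.** *Let $\delta>0$. Every $\xi$ on the curve has a neighbourhood in which $|A_t|\le\|u\|_\infty+\delta$ for all large $t$. Here $u=0$ if $\xi$ is not periodic.*

*Proof.* The periodic case follows from (5). Otherwise, unique ergodicity shows that the integral of $\omega$ over $\xi$-segments of length at most $T$ is uniformly $o(T)$.

Consider segments of length $T$ whose directions tend to $\xi$. Since there is no saddle connection in direction $\xi$, any limit consists of at most two $\xi$-segments. The integrals pass to the limit, because $\omega$ has Lipschitz local primitives. So, for a suitable fixed $T$ and all directions near $\xi$, the average over every segment of length $T$ is at most $\delta/2$ in absolute value. Now cut a long segment into such pieces. $\square$

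By compactness of a period, for each $\delta>0$,

$$
\mu_t\big(|w|>v_0+\delta\big)=0\quad\text{for all large }t.
\tag{6}
$$

For a bounded continuous $\psi\ge0$, let $\psi^+_\delta(w)$ and $\psi^-_\delta(w)$ be its maximum and minimum on $[w-\delta,w+\delta]$.

**Lemma 3.** *Let $\xi=\xi(\eta_0)$ be periodic, and let $\mu_{t,\varepsilon}$ be the contribution of $|\eta-\eta_0|<\varepsilon$ to $\mu_t$. For each $\delta>0$ and every sufficiently small $\varepsilon$, there are $c_1,c_2>0$ such that, for large $t$,*

$$
\frac{2(1-\delta)}{Mt}\int_0^{c_1t}\mu_s^\xi(\psi_\delta^-)\,ds
\le\mu_{t,\varepsilon}(\psi)\le
\frac{2(1+\delta)}{Mt}\int_0^{c_2t}\mu_s^\xi(\psi_\delta^+)\,ds .
$$

*Proof.* Write $\xi(\eta)=(a_1,a_2)$, with $a_1=1+O(\varepsilon)$ and $a_2=O(\varepsilon)$. Consider first the side $a_2>0$. The slope $\kappa=a_1/a_2$ runs over an interval $(\kappa_0,\infty)$ with $\kappa_0\asymp1/\varepsilon$, and $|d\eta|=(1+O(\varepsilon))\kappa^{-2}d\kappa$.

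Cut this interval into intervals $J$ of length $M^\xi$. On each of them $\kappa$ varies by a factor $1+O(\varepsilon)$. Changing the length of a segment by such a factor changes the average of $u$ by $O(\varepsilon)$. Therefore (5) gives

$$
A_t(\eta,p)=A^\xi_{t/\kappa'}(\kappa,p)+O(\varepsilon+1/t)\qquad\text{for all }\kappa,\kappa'\in J .
$$

For fixed $\kappa'$, averaging over $p$ and over $\kappa\in J$ produces exactly the law $\mu^\xi_{t/\kappa'}$. Averaging next over $\kappa'\in J$, the contribution of $J$ lies between the two quantities

$$
\frac{1\pm\delta}{M}\int_J\mu^\xi_{t/\kappa'}(\psi_\delta^\pm)\,\frac{d\kappa'}{\kappa'^2}.
$$

Sum over $J$ and substitute $s=t/\kappa'$. For the side $a_2<0$, reverse each segment. This preserves the average of $u$ and the uniform law of the starting point, so the same estimate holds. $\square$

### 4.3. Weights of the fronts

**Theorem 1.** *Suppose that $X$ is a lattice surface. For each $k\ge0$ there is a measure $\mathcal F_k$ on $\{|w|>v_{k+1}\}$ such that*

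$$
\lim_{t\to\infty}\frac{t}{(\log t)^k}\,\mathbb E\,\psi\!\left(\frac{\Delta x(t)}t\right)=\int\psi\,d\mathcal F_k<\infty
\tag{7}
$$

*for every bounded continuous $\psi\ge0$ that vanishes on a neighbourhood of $[-v_{k+1},v_{k+1}]$. The atoms of $\mathcal F_k$ are exactly the front velocities of order $k$ in its domain.*

*In particular, if $v_{k+1}<v<v_k$, then $\mathbb P(|\Delta x(t)|>vt)$ is of exact order $(\log t)^k/t$. Unless $v$ or $-v$ is a front velocity of order $k$, it is asymptotic to $\mathcal F_k(|w|>v)\,(\log t)^k/t$.*

*Proof.* We prove (7) for all ensembles by induction on $k$. Define

$$
\mathcal F_k=\sum_\xi\Lambda_\xi,\qquad
\Lambda_\xi=
\begin{cases}
\dfrac2M\displaystyle\int_0^\infty\mu_s^\xi\,ds,&k=0,\\[8pt]
\dfrac2{kM}\,\mathcal F^\xi_{k-1},&k\ge1,
\end{cases}
\tag{8}
$$

where $\xi$ runs over the periodic directions in one period of the curve.

*One periodic direction.* For small $\delta$, the functions $\psi_\delta^\pm$ still vanish near $[-v_{k+1},v_{k+1}]$. If $k=0$, then (4) and (6) show that $\mu_s^\xi(\psi_\delta^\pm)=0$ for large $s$. If $k\ge1$, then (4) and the induction hypothesis give

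$$
\mu_s^\xi(\psi_\delta^\pm)=\big(\mathcal F_{k-1}^\xi(\psi_\delta^\pm)+o(1)\big)\,\frac{(\log s)^{k-1}}s .
$$

In both cases $\Lambda_\xi(\psi_\delta^\pm)$ is finite. By Lemma 3, all limit points of $t(\log t)^{-k}\mu_{t,\varepsilon}(\psi)$ lie between $(1-\delta)\Lambda_\xi(\psi^-_\delta)$ and $(1+\delta)\Lambda_\xi(\psi^+_\delta)$. Both bounds tend to $\Lambda_\xi(\psi)$ as $\delta\to0$, by dominated convergence.

*Lower bound.* Use disjoint small neighbourhoods of finitely many periodic directions. This gives $\liminf t(\log t)^{-k}\mu_t(\psi)\ge\sum_\xi\Lambda_\xi(\psi)$.

*Upper bound.* Fix $\gamma>0$ and enumerate the periodic directions. Give the $i$-th one a neighbourhood whose upper limit is at most $\Lambda_\xi(\psi)+2^{-i}\gamma$. By Lemma 2, every non-periodic direction has a neighbourhood that contributes nothing for large $t$. Finitely many of these neighbourhoods cover a period. Hence the upper limit is finite and at most $\sum_\xi\Lambda_\xi(\psi)+\gamma$. This proves (7).

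*Atoms.* Iterating (8) writes $\mathcal F_k$ as a sum over chains of order $k$, taken modulo twists. Each term is a positive multiple of $\int_0^\infty\mu'_s\,ds$. Here $\mu'_s$ is the law of the average of the function (3) over a segment of transverse extent $s$.

Along a fixed ray, this average is piecewise of the form $a+b/s$, where $a$ is a value of (3). So only such values can be atoms. Each of them is an atom, because short segments stay in one cylinder with positive probability. The last statements follow by approximating indicator functions. $\square$

We will need the size of these atoms. Let $M_i$ be the period of the ensemble derived at $\xi_{i-1}$. Let $C$ be a cylinder in direction $\xi_k$, with area fraction $m_C$ and height $H_C$ in the coordinates attached to $\xi_k$. A segment stays in $C$ with probability $m_C(1-s/H_C)_+$. By (8), these segments contribute the mass

$$
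\frac{2^k}{k!}\,\frac{m_C\,H_C}{2\pi M_1\cdots M_k}.
\tag{9}
$$

### 4.4. The sub-leading front for arbitrary width

The next result needs no lattice assumption.

**Theorem 2.** *For $\alpha=\pi/2$ and every real $d>0$, there are $c,C>0$ such that, for large $t$,*

$$
\mathbb P\left(\left|\frac{\Delta x(t)}t-\bar\nu(d)\right|\le Ct^{-1/3}\right)\ge c\,\frac{(\log t)^2}t .
$$

*Proof.* For an integer $i\in[t^{1/3},t^{2/3}]$, write

$$
\kappa h_1=(i+\tfrac12)\ell_1+b,\quad |b|<\ell_0,\qquad z=\tfrac12\ell_1+q,\quad |q|<\tfrac12\ell_0 .
$$

By (1), a step does not reverse if $q$ avoids an arc of length $|b|$. On such a step, $q/\ell_0$ is rotated modulo $1$ by

$$
\beta=\beta_i+R\,b/\ell_0,\qquad R=d/h_1,
$$

where $\beta_i$ does not depend on $b$. An orbit makes at most $K$ such steps before time $t$, with $K\asymp t/i$. If it starts with $\epsilon=+$ and avoids the arc throughout, then

$$\Delta x/t=\bar\nu+O(1/i+i/t)=\bar\nu+O(t^{-1/3}).$$

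*Good fractions.* If $h_0>0$, fix $r\in(1,R)$. If $h_0=0$, then $R=1$ and $\beta_i=1/2$, and we take $r=1/2$. Call a reduced fraction $j/k$ *good* if $|j/k-\beta_i|\le r/k$.

For large $Q$, there are at least $c'Q$ good fractions with $k\le Q$, uniformly in $i$. If $h_0=0$, take the fractions $(k-1)/(2k)$ with $k$ odd. If $h_0>0$, use Dress's theorem [11] that the Farey sequence of order $Q$ has discrepancy $1/Q$. An interval of length $2r/Q$ then contains a proportion at least $2(r-1)/Q$ of that sequence, which has $\asymp Q^2$ terms.

*Surviving orbits.* Put $\gamma=1-r/R>0$. Let $j/k$ be good with $k\le K$, and suppose that $|\beta-j/k|\le\gamma/(6kK)$. Over $K$ steps, the rotation by $\beta$ stays within $\gamma/(6k)$ of the rotation by $j/k$. Hence the points that hit the arc lie in $k$ arcs of total relative length at most $r/R+\gamma/2$. A fraction at least $\gamma/2$ of the points $q$ survives.

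These windows of $\beta$ are disjoint, since distinct fractions differ by at least $1/(kk')$. By partial summation, their total length is at least a constant times $(\log K)/K$.

*Summation.* We have $|d\theta|\asymp|d\beta|/i^2$, and each direction arises from at most two values of $i$. The probability is therefore at least a constant times

$$
\sum_{t^{1/3}\le i\le t^{2/3}}\frac{\log(t/i)}{i\,t}\asymp\frac{(\log t)^2}t .\qquad\square
$$

## 5. The cells with finite and infinite horizon

**Theorem 3.** *Let $\alpha=\pi/2$, and let $d=1/2$ or $d=1$. Then*

$$
v_{2j-1}=v_{2j}=\left(\tfrac23\right)^{j-1}\bar\nu\qquad(j\ge1),
$$

*and the remaining constants are as follows.*

| $d$ | $v_0$ | $\bar\nu$ | $\mathcal F_2(\{\bar\nu\})$ |
|---|---|---|---|
| $1/2$ | $2/\sqrt{10}$ | $1/2$ | $1/(32\pi)$ |
| $1$ | $1$ | $2/3$ | $1/(24\pi)$ |

The proof occupies Secs. 5.1–5.3 and the Appendix.

### 5.1. A common translation surface

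For $d=1/2$, double all lengths. By Sec. 3, $X$ consists of eight unit squares $j^\pm$, with $j\in\mathbb Z/4$. Moving right sends $j^\pm$ to $(j+1)^\pm$. Moving up acts by

$$
0^\pm\mapsto1^\pm,\qquad 1^\pm\mapsto3^\mp,\qquad 2^\pm\mapsto0^\mp,\qquad 3^\pm\mapsto2^\pm .
$$

The translation $\tau$ exchanges the signs. The surface has genus three, with two cone points of angle $6\pi$.

The group of translations permutes the eight squares freely, so its order is a power of two. A nontrivial translation therefore cannot fix a cone point, and $\tau$ is the only one. Hence every affine automorphism commutes with $\tau$.

In direction $(n,1)$, the bottom edges are permuted by $n$ steps right followed by one step up. Reading off the cycles gives three types of direction $e$. For each we define a function $U_e$. Lengths are measured in units of $e$, and heights in lattice strips.

* **Type 2**, $e=(1,0)$. There are two cylinders of circumference $4$ and height $1$. Half of the top of each is glued to the other. We set $U_e=\pm1$ on them.
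* **Type 1**, $e=(2,1)$. The cylinders $\{1^\pm,2^\pm\}$ have circumference $2$ and height $1$, and $U_e=\pm1$ on them. Half of the top of each is glued to its own bottom. The other half leads to a $\tau$-invariant cylinder of height $2$, where $U_e=0$.
* **Type 0**, $e=(1,1)$. The cylinders $\{2^\pm\}$ and $\{0^\mp,1^\pm,3^\pm\}$ have circumferences $1$ and $3$ and height $1$. They are connected as in Sec. 3. We set $U_e=\pm1$ on the short ones and $U_e=\pm1/3$ on the long ones.

We call a cylinder *fast* if $|U_e|=1$ on it.

Every rational direction is affinely equivalent to one of these three. To see this, note that $G$ and the mirror symmetry of the cell realize all the symmetries of the square. The twists in the three directions shift their Farey neighbours by $4e$, $2e$ and $3e$, respectively. Modulo these twists and up to sign, the neighbours are:

* $(0,1),(\pm1,1),(2,1)$ for $e=(1,0)$;
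* $(1,0),(1,1)$ for $e=(2,1)$;
* $(1,0),(0,1),(2,1)$ for $e=(1,1)$.

All are symmetric images of the three directions, and the Farey graph is connected.

For $d=1$, the horizontal cylinders have circumferences $1$ and $3$ and equal heights. The vector $(\frac32,\frac12)$ crosses the short cylinder from vertex to vertex. It also carries the non-reversing arc on the bottom of the long cylinder onto the one on its top. These data determine the gluing, and they are shared by the pair $(1,1),(2,1)$ above.

Thus the cell $d=1$ unfolds to the same surface, through the linear map $(1,0)\mapsto(1,1)$, $(\frac32,\frac12)\mapsto(2,1)$. This map is a similarity of ratio $\sqrt2$.

### 5.2. The thresholds

If a closed form changes sign under $\tau$, its cylinder averages in direction $e$ are proportional to $U_e$. This is immediate for types 1 and 2. For type 0, the difference between the long and short cores is homologous both to a reversing arc and to its image under $\tau$. The form therefore has equal periods on the two cores.

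It follows that, for non-parallel $e$ and $e'$,

$$
\Pi_{e'}U_e=\pm\rho(e,e')\,U_{e'},\qquad \rho(e,e')=\frac{|\langle U_eU_{e'}\rangle|}{\langle U_{e'}^2\rangle}.
$$

**Lemma 4.** *If $e$ and $e'$ have types $T$ and $T'$, then $\rho(e,e')\le\rho_{TT'}$, where*

| $\rho_{TT'}$ | $T'=0$ | $T'=1$ | $T'=2$ |
|---|---|---|---|
| $T=0$ | $2/3$ | $2/3$ | $1/3$ |
| $T=1$ | $1$ | $2/3$ | $1/2$ |
| $T=2$ | $1$ | $1$ | $1/2$ |

*Proof.* The values of $\langle U_e^2\rangle$ are $\frac13,\frac12,1$ for types $0,1,2$. Both $\rho(e,e')$ and $\rho(e',e)$ are at most $1$. This gives all the off-diagonal entries.

For type 0, every crossing of a short cylinder is followed by a crossing of a long one. So the average of $|U_e|$ along a closed orbit is at most $\frac12(1+\frac13)=\frac23$.

For type 2, let $\varphi$ move points along $e'$ across one strip of $e$. It preserves $U_{e'}$ and reverses the sign of $U_e$ on half of $X$. Hence $|\langle U_eU_{e'}\rangle|=\frac12|\langle(U_e+U_e\circ\varphi)U_{e'}\rangle|\le\frac12$.

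For type 1, cut the $e'$-orbits whenever they reach the top of a fast cylinder of $e$. The pieces that cross only a fast cylinder fill area $2$, and $U_e$ averages to $\pm1$ on them. On all other pieces it averages to $\pm\frac13$. The support of $U_{e'}$ is a union of pieces, of area $4$. Hence $8|\langle U_eU_{e'}\rangle|\le2+\frac23$, and $\rho\le\frac23$. $\square$

Each entry satisfies $\rho_{TT'}\le(2/3)^{\lceil(1+T'-T)/2\rceil}$. Consider a chain of order $k$ that starts in a direction of type $T$ whose fast cylinders have speed $S$. Multiplying the bounds along the chain shows that its front speeds are at most

$$
S\,(2/3)^{\lceil(k-T)/2\rceil}.
\tag{10}
$$

The Appendix proves the following bounds on $S$.

| | type 0 | type 1 | type 2 |
|---|---|---|---|
| $d=1/2$ | $S\le2/\sqrt{10}$ | $S<1/2$ | $S\le1/2$ |
| $d=1$ | $S\le1$ | $S<2/3$ | $S\le1/2$ |

The value $2/\sqrt{10}$ is attained. The type 2 bound for $d=1/2$ and the type 0 bound for $d=1$ are attained exactly in the four physical axis directions. This gives $v_0$. With (10), it also gives $v_k\le\bar\nu(2/3)^{\lceil k/2\rceil-1}$ for $k\ge1$.

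For the reverse inequality, the cycles in Sec. 5.1 give

$$
\rho\big((1,0),(2,1)\big)=\rho\big((2,1),(1,1)\big)=1,\qquad \rho\big((1,1),(2,1)\big)=\tfrac23 .
$$

Equality is therefore attained by the chain $(1,0),(2,1),(1,1),(2,1),\dots$ for $d=1/2$, and by the chain $(1,1),(2,1),(1,1),\dots$ for $d=1$.

### 5.3. The weight of the sub-leading front

By the two tables, a chain of order two reaches $\bar\nu$ only if it starts in one of the four physical axis directions, continues with types 1 and 0, and attains both bounds of Lemma 4. We show that each step is unique modulo twists.

A fast cylinder of $\xi_1$ must never reverse, and it has area $d$, a quarter of $X$. In both cells $\ell_0=1$, so by (1) the non-reversing orbits of one sign fill area at most $d$. Equality requires $b=0$ in the notation of Theorem 2. This fixes $\xi_1$ modulo $M_1=\ell_1/h_1$, which is $4$ for $d=1/2$ and $6$ for $d=1$.

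A fast cylinder $C$ of $\xi_2$ must stay inside a fast cylinder of $\xi_1$. Since $m_C=1/8$, it occupies the whole self-glued arc, and the flow carries that arc onto itself. This fixes $\xi_2$ modulo $M_2$.

In the physical plane, $\xi_1$ is $(2,1)$ for $d=1/2$ and $(3,1)$ for $d=1$. In both cases it is the period vector of its fast cylinders. In the attached coordinates these have circumference $1$ and height $d$, so $M_2=1/d$. The cylinder $C$ has period vector $d\,\xi_2$ and area $d/2$, so $H_C=1/2$.

Only segments that stay in $C$ attain the maximal average $\bar\nu$. By (9),

$$
\mathcal F_2(\{\bar\nu\})=4\cdot\frac{2^2}{2!}\cdot\frac{\frac18\cdot\frac12}{2\pi M_1/d}=\frac d{4\pi M_1}.
$$

This is $1/(32\pi)$ for $d=1/2$ and $1/(24\pi)$ for $d=1$, which completes the proof of Theorem 3. $\square$

The sub-leading front is not literally the second fastest. For $d=1$ and $\kappa=4$, the map (1) fixes every $z\in(1,\frac32)$ and advances three cells in time $\sqrt{17}$. This gives a front at $3/\sqrt{17}>2/3$. What distinguishes $\bar\nu$ is that all faster fronts have weight $O(1/t)$.

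Other peaks reported in [1] also match front speeds obtained from Sec. 5.2 and the Appendix. For $d=1/2$, the reported values $0.6321$, $0.4935$, $0.4473$ and $0.4213$ match $2/\sqrt{10}$, $3/\sqrt{37}$, $1/\sqrt5$ and $4/(3\sqrt{10})$. For $d=1$, the values $0.6321$ and $0.3328$ match $2/\sqrt{10}$ and $1/3$.

## 6. Conclusions

When the cell unfolds to a lattice surface, its ballistic fronts are iterated averages over cylinders, and each further average contributes a factor $\log t$ to the weight. For right-angled cells of rational width the hierarchy is infinite. No single scaling function then describes the ballistic tail, and by Lemma 1 the power of $\log t$ grows in proportion to $\log(1/v)$ as $v\to0$.

For the two cells of [1], the thresholds form a geometric progression of ratio $2/3$, starting at the sub-leading front. For right-angled cells that do not unfold to a lattice surface we have only the lower bound of Theorem 2. Matching upper bounds for those cells, and the case of irrational opening angles, remain open.

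## Appendix. Speeds of order zero

Let $\omega_{1/2}$ and $\omega_1$ be the displacement forms of the two cells on the surface of Sec. 5.1. Both change sign under $\tau$. The space of such cohomology classes has dimension two, because $X$ has genus three and $X/\tau$ has genus two.

Let $\gamma_1$ be the core of the horizontal cylinder with sign $+$. Let $\gamma_2$ be the core of the cylinder $\{2^+\}$ in direction $(1,1)$. Orbits parallel to a wall bounce back and forth without displacement. After fixing signs, the periods on $(\gamma_1,\gamma_2)$ are therefore $(1,0)$ for $\omega_{1/2}$ and $(0,1)$ for $\omega_1$.

The periods of the closed form $U_e\,(e\wedge dz)$ are found by summing $U_e$ over the strips crossed. Up to an overall sign, its class is:

* $\omega_1$ for $e=(1,0)$ and $e=(0,1)$;
* $\frac43\omega_{1/2}$ for $e=(\pm1,1)$;
* $2\omega_{1/2}\mp\omega_1$ for $e=(\pm2,1)$.

For $(0,1)$ and $(-1,1)$ we used that the symmetries of the square preserve each displacement class up to sign.

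Let $(\kappa,1)$ have type $T$. Let $P$ and $Q$ be the averages of $\omega_{1/2}(\kappa,1)$ and $\omega_1(\kappa,1)$ over one of its fast cylinders. Lemma 4 gives

$$
|Q|\le\rho_{2T}\min(1,|\kappa|),\qquad
|P|\le\tfrac34\rho_{0T}\,\big||\kappa|-1\big|,\qquad
|2P\mp Q|\le\rho_{1T}\,|\kappa\mp2| .
\tag{A1}
$$

The horizontal twist sends $(\kappa,P,Q)$ to $(\kappa+4,P+Q,Q)$. The physical speeds are

$$
S=\frac{2|P|}{\sqrt{1+\kappa^2}}\quad(d=\tfrac12),\qquad S=\frac{\sqrt2\,|Q|}{\sqrt{1+\kappa^2}}\quad(d=1).
$$

By symmetry it suffices to treat $\kappa\ge1$ and the direction $(1,0)$. The latter has type 2, with $S=1/2$ for $d=1/2$ and $S=0$ for $d=1$.

### A.1. Infinite horizon, $d=1$

For type 0, (A1) gives $S\le1$, with equality only at $\kappa=1$. For type 2 it gives $S\le1/2$.

For type 1 and $1\le\kappa\le2$,

$$
|Q|\le2|P|+|2P-Q|\le(\kappa-1)+\tfrac23(2-\kappa)=\tfrac13(\kappa+1).
$$

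For $\kappa\ge2$ the same bound follows from $|Q|\le1$. By symmetry, every direction of type 1 satisfies

$$
|Q|\le\tfrac13(|\kappa|+1).
\tag{A2}
$$

Since $\kappa=\pm1$ has type 0, this gives $S<2/3$.

### A.2. Finite horizon, $d=1/2$

For type 2, $|P|\le(\kappa-1)/4$, so $S<1/2$.

For type 0, $|P|\le(\kappa-1)/2$, which gives $S\le2/\sqrt{10}$ on $[1,3]$. For $\kappa>3$, write $\kappa=\kappa'+4n$ with $-1<\kappa'\le3$ and $n\ge1$. Then

$$
|P|\le\tfrac12\big||\kappa'|-1\big|+n\min(1,|\kappa'|)\le\tfrac14(\kappa+1),
$$

and again $S\le2/\sqrt{10}$. Equality holds at $\kappa=3$. This is the twist of $\kappa=-1$, where $(P,Q)=\pm(0,1)$.

For type 1 we show that $|P|\le\kappa/4$, which implies $S<1/2$. On $[1,2]$ this follows from $|P|\le(\kappa-1)/2$. On $[2,6]$, let $P',Q'$ be the values at $\kappa'=\kappa-4$, so that $|P|=|P'+Q'|$. By (A1) and (A2):

* for $-2\le\kappa'\le-1$, we have $|P|\le|2P'+Q'|+|P'|\le(\kappa+1)/6$;
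* for $|\kappa'|\le1$, we have $|P|\le|P'|+|Q'|\le(5-|\kappa'|)/6$;
* for $1\le\kappa'\le2$, we have $|P|\le|P'|+|Q'|\le(\kappa'+1)/2$.

Each bound is at most $\kappa/4$. Every further twist increases $\kappa/4$ by $1$ and $|P|$ by at most $|Q|\le1$, which proves the claim.

Finally, $(P,Q)=\pm(\frac12,1)$ at $\kappa=2$ and $\pm(\frac32,1)$ at $\kappa=6$. These values give the speeds $1/\sqrt5$ and $3/\sqrt{37}$ for $d=1/2$, and $2/\sqrt{10}$ for $d=1$, quoted in Sec. 5.3.
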